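\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\bigskip}

\newcommand{\ex}{\textup{ex}}
\newcommand{\HH}{\mathcal{H}}

\title{Common splits and the Axenovich--Martin conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(r,H)$ be the least $k$ such that some $H$-free graph can be divided into $r$ pairwise adjacent parts of size at most $k$. Axenovich and Martin showed that if $\ex(n,H)=\Theta(n^\eta)$, then counting edges determines $f(r,H)$ up to a factor of $\log^{1/\eta}r$, and they conjectured that this factor is unnecessary. We remove it whenever the order of the Tur\'an number is attained by graphs that remain $H$-free when vertices are split. This covers all complete bipartite graphs, the cube, $C_8$, and almost all bipartite graphs. For such $H$, with no hypothesis on the growth of the Tur\'an number, the conjecture holds for a set of $r$ of positive lower logarithmic density, and up to a factor of $\sqrt{\log r}$ for every $r$. We also prove the conjecture for theta graphs with many paths, and show that every rational number in $(0,1)$ is the exponent of some $f(r,H)$. For infinite forbidden families the conjecture is false, and both logarithmic factors can be necessary.
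\end{abstract}

\section{Introduction}

Let $r\geq2$. An \emph{$(r,k)$-graph} is a graph whose vertices can be divided into $r$ parts of size at most $k$ so that every two parts are joined by an edge. Such a partition is called \emph{complete}. For a graph or family of graphs $\HH$, let
\[
f(r,\HH)=\min\{k:\mbox{some $(r,k)$-graph is $\HH$-free}\}.
\]
Thus $f(r,\HH)$ is the number of pieces into which each vertex of $K_r$ must be split in order to destroy all forbidden subgraphs. An $(r,k)$-graph has at most $rk$ vertices and at least $\binom r2$ edges, so
\begin{equation}\label{trivial}
f(r,\HH)\geq\tau(r,\HH):=\min\left\{k:\ex(rk,\HH)\geq\binom r2\right\},
\end{equation}
where $\ex(n,\HH)$ is the Tur\'an number. We call (\ref{trivial}) the \emph{trivial bound}. If $\ex(n,\HH)=\Theta(n^\eta)$, it has order $r^{2/\eta-1}$. By partitioning an extremal graph at random, Axenovich and Martin came within a logarithmic factor of it.

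\begin{theorem}[Axenovich, Martin \cite{AM}]\label{th:AM}
Let $H$ be a bipartite graph containing a cycle. If $\ex(n,H)=\Theta(n^\eta)$, then $f(r,H)=O(r^{2/\eta-1}\log^{1/\eta}r)$.
\end{theorem}

\begin{conjecture}[Axenovich, Martin \cite{AM}]\label{conj}
For every bipartite graph $H$ containing a cycle there is a constant $c$ such that an $H$-free $(r,k)$-graph exists whenever $\ex(rk,H)>c\binom r2$.
\end{conjecture}

To prove the conjecture for $H$ it suffices to show that $f(r,H)=O(\tau(r,H))$; see Proposition \ref{prop:equiv}. Axenovich and Martin did this for $C_4$. Byrne, Tait, and Timmons \cite{BTT} did it for $K_{s,t}$ with $t>(s-1)!$, for $C_6$ and $C_{10}$, and for the theta graph $\theta_{3,4}$. Taranchuk and Timmons \cite{TT} improved the constants for the three cycles. Each of these proofs reads a partition off the equations of a particular algebraic graph, and so gives no information when the extremal graphs are unknown.

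Our approach needs no description of the extremal graphs. A graph homomorphism is \emph{edge-injective} if it sends distinct edges to distinct edges. We call $S$ a \emph{split} of $G$ if there is an edge-injective homomorphism from $S$ to $G$. In other words, $S$ is obtained from a subgraph of $G$ by splitting vertices. A graph is \emph{strongly $\HH$-free} if no member of $\HH$ is a split of it. Let $\ex^*(n,\HH)$ be the largest number of edges in a strongly $\HH$-free graph on $n$ vertices. We say that $\HH$ is \emph{stable} if
\[
\ex^*(n,\HH)=\Omega(\ex(n,\HH)).
\]
Throughout the paper, a \emph{family} is a possibly infinite set of connected graphs, each containing a cycle and at least one of them bipartite. We identify $H$ with $\{H\}$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\HH$ be a stable family.

\smallskip\noindent
(a) If $\ex(n,\HH)=\Theta(n^\eta)$, then
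\[
f(r,\HH)=\Theta(r^{2/\eta-1}).
\]
More generally, $f(r,\HH)=\Theta(\tau(r,\HH))$ provided that, for some integer $\lambda\geq2$,
\begin{equation}\label{growth}
\limsup_{n\to\infty}\frac{\ex(\lambda n,\HH)}{\ex(n,\HH)}<\lambda^2.
\end{equation}

\noindent
(b) Without any growth assumption, $f(r,\HH)=\Theta(\tau(r,\HH))$ for all $r$ in a set of positive lower logarithmic density.

\smallskip\noindent
(c) Without any growth assumption, $f(r,\HH)=O\big(\tau(r,\HH)\sqrt{\log r}\,\big)$ for all $r$.
\end{theorem}

The lower logarithmic density of a set $R$ is $\liminf_{x\to\infty}\frac1{\log x}\sum_{r\in R,\,r\leq x}\frac1r$. The left side of (\ref{growth}) never exceeds $\lambda^2$, so that condition excludes only the extreme case. Stability can often be checked without knowing the Tur\'an number.

\begin{proposition}\label{prop:stable}
Every bipartite graph that contains a cycle and has diameter at most $3$ is stable. So are $C_8$, $C_{10}$, and $\{C_3,C_4,\dots,C_{2\ell}\}$ for every $\ell\geq2$.
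\end{proposition}

The first class contains every $K_{s,t}$ with $s,t\geq2$, the cube $Q_3$, and all but a $o(1)$ proportion of the spanning subgraphs of $K_{h,h}$ as $h\to\infty$. The order of the Tur\'an number is open for $K_{4,4}$, $Q_3$, and $C_8$. Nevertheless, Theorem \ref{th:general} below and (\ref{trivial}) show that for every stable $\HH$ and every $1<\eta<2$,
\[
f(r,\HH)=O(r^{2/\eta-1})\quad\mbox{if and only if}\quad\ex(n,\HH)=\Omega(n^\eta).
\]
For example, $f(r,C_8)=\Theta(r^{3/5})$ if and only if $\ex(n,C_8)=\Theta(n^{5/4})$. It also follows that any lower bound $\Omega(n^\eta)$ for graphs of girth greater than $2\ell$, such as that of Lazebnik, Ustimenko, and Woldar \cite{LUW}, gives $f(r,C_{2\ell})=O(r^{2/\eta-1})$. This removes the logarithm from the bound for general even cycles in \cite{BTT}.

We next consider the graphs whose Tur\'an numbers are bounded below by the random algebraic method. A \emph{rooted graph} is a graph $F$ with a nonempty proper subset of its vertices designated as roots. Write $e_F(X)$ for the number of edges meeting a vertex set $X$. If $X_0$ is the set of non-roots, the \emph{density} of $F$ is $\rho=e_F(X_0)/|X_0|$, and $F$ is \emph{balanced} if $e_F(X)\geq\rho|X|$ for all $X\subseteq X_0$. The \emph{power} $F^t$ consists of $t$ copies of $F$ that share their roots and are otherwise disjoint. Bukh and Conlon \cite{BC} proved that $\ex(n,F^t)=\Omega(n^{2-1/\rho})$ for balanced trees $F$ and large $t$, and their proof extends to balanced bipartite graphs.

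\begin{theorem}\label{th:powers}
Let $F$ be a connected, balanced, rooted bipartite graph of density $\rho>1$. For every sufficiently large fixed $t$,
\[
f(r,F^t)=O(r^{1/(2\rho-1)}).
\]
In particular, Conjecture \ref{conj} holds for $F^t$ if $\ex(n,F^t)=O(n^{2-1/\rho})$. For every rational $\sigma\in(0,1)$ there is a bipartite graph $H$ with $f(r,H)=\Theta(r^\sigma)$.
\end{theorem}

The last assertion uses the recent proof of the rational exponents conjecture \cite{AB,Rational}. The theta graph $\theta_{t,\ell}$ is the $t$-th power of a path of length $\ell$ rooted at its ends. Its Tur\'an number has order $n^{1+1/\ell}$ when $t$ is large \cite{Conlon,FS}. Byrne, Tait, and Timmons \cite{BTT} asked for the order of $f(r,\theta_{t,\ell})$ in this range, and for its dependence on $t$. We answer the first question for all $\ell$ and the second for odd $\ell$.

\begin{theorem}\label{th:theta}
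For every $\ell\geq2$ there is a $t_0$ such that $f(r,\theta_{t,\ell})=\Theta(r^{\frac{\ell-1}{\ell+1}})$ for each fixed $t\geq t_0$. If $\ell$ is odd, there are positive constants $c_\ell$ and $C_\ell$ such that for all $t\geq t_0$ and all $r$ that are large in terms of $t$ and $\ell$,
\[
c_\ell\,(r/t)^{\frac{\ell-1}{\ell+1}}\leq f(r,\theta_{t,\ell})\leq C_\ell\,(r/t)^{\frac{\ell-1}{\ell+1}}.
\]
\end{theorem}

Finally, we show that neither hypothesis of Theorem \ref{th:main}(a) can be dropped. Without stability, the entire logarithmic factor of Theorem \ref{th:AM} can be necessary. Without the growth condition, Theorem \ref{th:main}(c) is best possible.

\begin{theorem}\label{th:sharp}
(a) For every $1<\eta<2$ there is a family $\HH_1$ with $\ex(n,\HH_1)=\Theta(n^\eta)$ and
\[
f(r,\HH_1)=\Omega(r^{2/\eta-1}\log^{1/\eta}r).
\]
(b) There are a stable family $\HH_2$ and a constant $c>0$ such that, for infinitely many $r$,
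\[
f(r,\HH_2)\geq c\,\tau(r,\HH_2)\sqrt{\log r}.
\]
\end{theorem}

These families are infinite, so they do not disprove Conjecture \ref{conj}. We do not settle the conjecture for an arbitrary single graph.

The proof of Theorem \ref{th:main} rests on Lemma \ref{lem:common}, which says that any two graphs with $m$ edges have a common split with $\Omega(m)$ edges and few vertices. We apply it repeatedly to the uncovered edges of a complete graph and to an extremal graph with the same number of edges. Smaller extremal graphs have higher edge density, and as a result the costs of the successive steps decrease geometrically.

Several related ideas appear in earlier work. Foucaud, Krivelevich, and Perarnau \cite{FKP} and Perarnau and Reed \cite{PR} find $\HH$-free subgraphs through locally injective homomorphisms into extremal graphs. Stability is a relaxation of the notion of a closed family in \cite{PR}. Kang and Perarnau \cite{KP} iterate such a construction to decompose bounded degree graphs into $C_4$-free subgraphs. Sparse subgraphs of blow-ups of smaller extremal graphs are also used by Morris and Saxton \cite{MS}.

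Section \ref{sec:elementary} collects some simple facts and proves Proposition \ref{prop:stable}. The theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:remarks} discusses what remains open. Logarithms are natural unless a base is shown, and $v(G)$ and $e(G)$ denote the numbers of vertices and edges of $G$.

\section{Elementary Bounds}\label{sec:elementary}

We first relate the trivial bound to the wording of Conjecture \ref{conj}.

\begin{proposition}\label{prop:equiv}
If $f(r,\HH)\leq C\tau(r,\HH)$ and $\ex(rk,\HH)>8C^2\binom r2$, then $f(r,\HH)<k$.
\end{proposition}

\begin{proof}
Write $\tau=\tau(r,\HH)$, note that $C\geq1$, and suppose that $k\leq C\tau$. If $\tau=1$, then $\ex(rk,\HH)\leq(Cr)^2/2\leq2C^2\binom r2$. If $\tau\geq2$, put $n=r(\tau-1)$, so that $rk\leq2Cn$ and $\ex(n,\HH)<\binom r2$. By averaging over vertex subsets, $\ex(N,\HH)/\binom N2$ is nonincreasing in $N$. Hence $\ex(rk,\HH)\leq8C^2\ex(n,\HH)$. Both cases contradict the hypothesis, so $k>C\tau\geq f(r,\HH)$.
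\end{proof}

A split of a split of $G$ is a split of $G$, so splits of strongly $\HH$-free graphs are strongly $\HH$-free. Since the members of $\HH$ are connected, the same is true of disjoint unions. Splitting each vertex of degree $d$ into $\lceil d/D\rceil$ vertices gives the next lemma.

\begin{lemma}\label{lem:degree}
For every positive integer $D$, a graph with $n$ vertices and $m$ edges has a split with $m$ edges, maximum degree at most $D$, and at most $n+2m/D$ vertices.
\end{lemma}

Given $\HH$, let $\nu(m)$ be the least $n$ with $\ex^*(n,\HH)\geq m$. This function is nondecreasing. Matchings and disjoint unions show that for positive integers $m$ and $s$,
\begin{equation}\label{nu1}
\sqrt m\leq\nu(m)\leq2m\quad\mbox{and}\quad\nu(sm)\leq s\,\nu(m).
\end{equation}
As $\HH$ has a bipartite member, the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} gives $\ex(n,\HH)=O(n^{2-\varepsilon})$ for some $\varepsilon>0$. So there is a $\beta>0$ such that
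\begin{equation}\label{nu2}
\nu(m)\geq m^{(1+\beta)/2}\quad\mbox{for all large }m.
\end{equation}
If $\HH$ is stable, some strongly $\HH$-free graph on $r\tau(r,\HH)$ vertices has $\Omega(r^2)$ edges. Taking a bounded number of disjoint copies, we find that for each fixed positive integer $K$,
\begin{equation}\label{nu3}
\nu(Kr^2)=O(r\,\tau(r,\HH)).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Let $H$ be bipartite of diameter at most $3$. Take a bipartite $H$-free graph $G$ with $n$ vertices and at least $\ex(n,H)/2$ edges, and suppose that $\phi:H\to G$ is an edge-injective homomorphism. Vertices on opposite sides of $H$ are sent to opposite sides of $G$. Two vertices $u,v$ on the same side have a common neighbor $w$, and $\phi(u)\neq\phi(v)$ because $uw$ and $vw$ have different images. Thus $\phi$ is injective, a contradiction. So $G$ is strongly $H$-free.

An edge-injective image of a cycle is a closed trail of the same length, and every closed trail contains a cycle. Hence $\ex^*=\ex$ for $\{C_3,\dots,C_{2\ell}\}$.

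Now let $\ell\in\{4,5\}$. K\"uhn and Osthus \cite{KO} proved that every bipartite $C_{2\ell}$-free graph has a $C_4$-free subgraph with at least a $1/(\ell-1)$ proportion of its edges. There is therefore a bipartite $\{C_4,C_{2\ell}\}$-free graph with $n$ vertices and at least $\ex(n,C_{2\ell})/8$ edges. A closed trail of length $2\ell$ in this graph would repeat a vertex, and so would break into two closed trails of even length. The shorter one would be a $C_4$. Thus the graph is strongly $C_{2\ell}$-free.
\end{proof}

\section{Proofs of Theorems \ref{th:main}, \ref{th:powers}, \ref{th:theta}, and \ref{th:sharp}}\label{sec:proofs}

\subsection{Common splits}

\begin{lemma}\label{lem:common}
Let $F$ and $G$ be graphs with $m\geq1$ edges each. There is a graph $S$ that is a split of both $F$ and $G$ and satisfies
\[
e(S)\geq\frac m{400}\quad\mbox{and}\quad v(S)\leq400\,\frac{v(F)v(G)}{\sqrt m}.
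\]
\end{lemma}

\begin{proof}
Put $\mu=v(F)v(G)/\sqrt m$. Apply Lemma \ref{lem:degree} with $D=\lceil\sqrt m\,\rceil$ to obtain splits $F'$ and $G'$ of $F$ and $G$. A graph with $m$ edges has at least $\sqrt m$ vertices, so $v(F')\leq3v(F)$ and $v(G')\leq3v(G)$. Orient the edges of $F'$ and $G'$ arbitrarily.

Let $U$ contain each element of $V(F')\times V(G')$ independently with probability $p=1/(10\sqrt m)$. Then $\mathbb E|U|\leq\mu$. For oriented edges $e=(u,v)$ of $F'$ and $g=(x,y)$ of $G'$, call the pair $(e,g)$ \emph{active} if $(u,x)$ and $(v,y)$ both lie in $U$. This has probability $p^2$. Call an active pair \emph{isolated} if no other active pair has the same first entry or the same second entry.

Condition on $(e,g)$ being active, and let $g'\neq g$. If $g'$ has the same tail or the same head as $g$, then $(e,g')$ is active with probability $p$. There are at most $2(D-1)\leq2\sqrt m$ such edges. For every other $g'$ the probability is $p^2$. The same estimates apply to the pairs $(e',g)$. So the conditional probability that $(e,g)$ is not isolated is at most
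\[
4\sqrt m\,p+2mp^2=0.42.
\]
The number $Z$ of isolated pairs therefore satisfies $\mathbb EZ\geq m^2p^2/2=m/200$. By linearity of expectation, we can fix $U$ with
\[
Z-\frac{m|U|}{400\mu}\geq\frac m{400}.
\]
Then $Z\geq m/400$. Since $Z\leq m$, we also have $|U|\leq400\mu$.

Let $S$ be the graph on $U$ in which $(u,x)$ is joined to $(v,y)$ for each isolated pair $((u,v),(x,y))$. The two coordinate projections are homomorphisms to $F'$ and $G'$, and they are edge-injective by the definition of an isolated pair. Hence $S$ is a split of both $F$ and $G$.
\end{proof}

Iterating the lemma gives an upper bound for every family, whether stable or not. Define
\[
a_i=2^{-i}\nu(4^i)\quad\mbox{and}\quad A_j=a_0+a_1+\dots+a_j.
\]

\begin{theorem}\label{th:general}
For every family $\HH$ and all $2\leq r\leq2^{j-1}$,
\[
f(r,\HH)\leq10^6A_j.
\]
In particular, if $\ex^*(n,\HH)=\Omega(n^\eta)$ with $1<\eta<2$, then $f(r,\HH)=O(r^{2/\eta-1})$.
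\end{theorem}

\begin{proof}
Begin with $F=K_{2r}$, which has fewer than $4^j$ edges, and repeat the following step until $F$ has no edges. Let $m=e(F)$, and choose $i$ with $4^{i-1}<m\leq4^i$. Let $G$ be a strongly $\HH$-free graph with $\nu(4^i)$ vertices and exactly $m$ edges. Lemma \ref{lem:common} gives a common split $S$ of $F$ and $G$ with at least $m/400$ edges and
\[
v(S)\leq\frac{800\,r\,\nu(4^i)}{\sqrt m}\leq1600\,r\,a_i.
\]
Record $S$ and its edge-injective homomorphism to $F$, and delete the images of its edges from $F$.

Since $(399/400)^{600}<1/4$, each $i\in\{0,\dots,j\}$ occurs in at most $600$ steps. The disjoint union of the recorded graphs thus has at most $10^6rA_j$ vertices. It is $\HH$-free, because each recorded graph is a split of a strongly $\HH$-free graph. It also has a homomorphism to $K_{2r}$ that covers every edge, and the fibers of this map form a complete partition with $2r$ parts. At least $r$ of these parts have size at most $10^6A_j$. Keeping $r$ such parts proves the inequality.

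If $\ex^*(n,\HH)=\Omega(n^\eta)$, then $a_i=O(2^{i(2/\eta-1)})$. Summing the geometric series and taking $j$ as small as possible gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} parts (a) and (b)]
For $2^{j-2}<r\leq2^{j-1}$, estimate (\ref{nu3}) gives $a_j\leq\nu(16r^2)/r=O(\tau(r,\HH))$. By Theorem \ref{th:general},
\begin{equation}\label{ratio}
f(r,\HH)=O\left(\frac{A_j}{a_j}\,\tau(r,\HH)\right)\quad\mbox{for }2^{j-2}<r\leq2^{j-1}.
\end{equation}
It remains to bound $A_j/a_j$.

(a) If $\ex(n,\HH)=\Theta(n^\eta)$, then $\eta<2$ and (\ref{growth}) holds for large $\lambda$. So assume (\ref{growth}). For some $0<\varepsilon<1$ we have $\ex(\lambda n,\HH)\leq\lambda^{2-\varepsilon}\ex(n,\HH)$ for all large $n$. Iterating this inequality, and using monotonicity and stability, we obtain a constant $C\geq1$ such that
\begin{equation}\label{doubling}
\ex^*(N,\HH)\leq C(N/n)^{2-\varepsilon}\,\ex^*(n,\HH)\quad\mbox{for all }N\geq n\geq2.
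\end{equation}
Let $i\leq j$, put $N=\nu(4^j)$, and let
\[
n=1+\left\lceil N\,(C4^{i-j})^{1/(2-\varepsilon)}\right\rceil.
\]
Then $\ex^*(n,\HH)\geq4^i$. This follows from (\ref{doubling}) if $n\leq N$, and from monotonicity otherwise. Hence $\nu(4^i)\leq n$. With $\delta=2/(2-\varepsilon)-1>0$, we get
\[
a_i\leq C\,2^{-\delta(j-i)}a_j+2^{1-i}.
\]
Since $a_j\geq1$, summing over $i$ gives $A_j=O(a_j)$.

(b) By (\ref{nu2}), $A_J\geq a_J\geq2^{\beta J}$ for large $J$. By (\ref{nu1}), $a_j\leq2a_{j-1}$, and so $A_j\leq3A_{j-1}$ for every $j\geq1$. Choose $K>1$ with $(1-1/K)^{-1}\leq2^{\beta/2}$, and call $j$ \emph{good} if $A_j\leq Ka_j$. If $j$ is not good, then $A_{j-1}>(1-1/K)A_j$, so $A_j\leq2^{\beta/2}A_{j-1}$. If $g$ of the indices $1,\dots,J$ are good, it follows that
\[
2^{\beta J}\leq A_J\leq A_0\,3^g\,2^{\beta J/2}.
\]
Thus $g\geq\beta J/4-O(1)$. For each good $j\geq2$, (\ref{ratio}) gives $f(r,\HH)=O(\tau(r,\HH))$ on the interval $2^{j-2}<r\leq2^{j-1}$, with a constant independent of $j$. The sum of $1/r$ over this interval is at least $1/2$. The union of these intervals therefore has positive lower logarithmic density.
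\end{proof}

\subsection{Partitioning a blow-up}

The \emph{blow-up} $G[L]$ has vertex set $V(G)\times\{1,\dots,L\}$, with two vertices adjacent when their first coordinates are adjacent in $G$. For part (c) we partition a blow-up so that there are many edges between every two parts. Hall's theorem then lets us keep at most one copy of each edge of $G$.

\bigskip

\begin{proof}[Proof of Theorem \ref{th:main} part (c)]
We may assume that $r$ is large. Put
\[
L=\lceil3\sqrt{\log r}\,\rceil,\qquad M=480r^2,\qquad n=\nu(2M).
\]
By (\ref{nu1}), (\ref{nu2}), and (\ref{nu3}), we have $r^{1+\beta}\leq n\leq4M$ and $n=O(r\tau(r,\HH))$. Take a strongly $\HH$-free graph with $n$ vertices and $2M$ edges, pass to a bipartite subgraph with $M$ edges, and apply Lemma \ref{lem:degree} with $D=\lceil M/n\rceil\leq5M/n$. Call the result $G$. Then $G[L]$ is bipartite, with sides $X$ and $Y$, say. It has at most $3Ln$ vertices, exactly $L^2M$ edges, and maximum degree at most $5LM/n$. In particular, any $Ln/20$ vertices meet at most a quarter of its edges.

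We greedily choose disjoint sets $V_1,\dots,V_r\subseteq X$ whose neighborhoods in $G[L]$ satisfy $|N(V_i)|\geq2L^2r$. Suppose that we are building $V_i$, that $|N(V_i)|<2L^2r$, and that at most $Ln/20$ vertices of $X$ have been used. Since $2L^2r\leq Ln/20$, at least half of the edges join an unused vertex of $X$ to $Y\setminus N(V_i)$. Some unused vertex therefore has at least $LM/(6n)$ neighbors outside $N(V_i)$, and we add it to $V_i$. Each set is finished after at most
\[
\left\lceil2L^2r\cdot\frac{6n}{LM}\right\rceil\leq\frac{Ln}{40r}+1
\]
steps. So we never use more than $Ln/40+r\leq Ln/20$ vertices, and the construction succeeds.

Assign each vertex of $Y$ independently and uniformly to one of the sets $W_1,\dots,W_r$. Each $|N(V_i)\cap W_j|$ is binomial with mean at least $2L^2$. By the Chernoff bound it is less than $L^2$ with probability at most $e^{-L^2/4}\leq r^{-9/4}$. Likewise, $|W_j|>6Ln/r$ with probability at most $e^{-Ln/r}$. We can thus fix an assignment in which $|W_j|\leq6Ln/r$ and at least $L^2$ edges join $V_i$ to $W_j$, for all $i$ and $j$.

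Form a bipartite multigraph between the pairs $(i,j)$ with $i<j$ and the set $E(G)$. For each edge of $G[L]$ between $V_i$ and $W_j$, join $(i,j)$ to the projection of that edge. Every pair has degree at least $L^2$, and every element of $E(G)$ has degree at most $L^2$. By Hall's theorem, we can select one edge between $V_i$ and $W_j$ for each $i<j$ so that the selected edges have distinct projections. They form a split of $G$, which is $\HH$-free. The sets $V_i\cup W_i$ give a complete partition with parts of size $O(Ln/r)=O(\tau(r,\HH)\sqrt{\log r})$.
\end{proof}

\subsection{Rooted powers and theta graphs}

We show that the construction of Bukh and Conlon controls edge-injective homomorphisms as well as embeddings. The argument follows theirs and uses two results from \cite[Lemmas 2.3 and 2.7]{BC}.

\begin{itemize}
\item[(BC1)] Let $q>\binom m2$ and $d\geq m-1$. A uniformly random multivariate polynomial of degree at most $d$ over $\mathbb F_q$ vanishes at $m$ given distinct points with probability $q^{-m}$.
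\item[(BC2)] Let $W$ and $D$ be affine varieties, each defined by at most $M$ polynomials over $\mathbb F_q$ of degree at most $M$ in at most $M$ variables. If $q$ is large in terms of $M$, then $|W(\mathbb F_q)\setminus D(\mathbb F_q)|$ is either at least $q/2$ or at most a constant depending only on $M$.
\end{itemize}

\begin{lemma}\label{lem:algebraic}
Let $a<b$ be positive integers. Let $\mathcal F$ be a finite set of rooted graphs such that $e_F(X)\geq b|X|/a$ for every $F\in\mathcal F$ and every set $X$ of non-roots of $F$. There is an integer $K\geq2$ with the following property. For every large prime power $q$, there is a bipartite graph $G$ with $2q^b$ vertices and at least $q^{2b-a}/2$ edges such that, for each $F\in\mathcal F$, every map from the roots of $F$ to $V(G)$ extends to fewer than $K$ edge-injective homomorphisms $F\to G$.
\end{lemma}

\begin{proof}
Deleting edges between roots can only increase the number of extensions, so we assume that there are none. Choose integers $s$ and $d$ with $s>b\,v(F)$ and $d\geq s\,e(F)$ for all $F\in\mathcal F$. Let $g_1,\dots,g_a$ be independent uniformly random polynomials of degree at most $d$ in $2b$ variables. Let $G$ be the bipartite graph between two copies of $\mathbb F_q^b$ in which $x$ and $y$ are adjacent when $g_1(x,y)=\dots=g_a(x,y)=0$. By (BC1), the edges occur pairwise independently with probability $q^{-a}$. Chebyshev's inequality gives $e(G)\geq q^{2b-a}/2$ with probability $1-o(1)$.

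Fix $F\in\mathcal F$ and a map $\psi$ from its roots to $V(G)$, not necessarily injective. Let $Z$ be the number of edge-injective extensions of $\psi$. To estimate $\mathbb EZ^s$, consider an $s$-tuple $(\phi_1,\dots,\phi_s)$ of edge-injective extensions of $\psi$ into the complete bipartite graph on $V(G)$. Suppose that together they use $w$ vertices outside the image of $\psi$.

Let $X_i$ be the set of vertices of $F$ that $\phi_i$ sends outside the images of $\psi,\phi_1,\dots,\phi_{i-1}$. It consists of non-roots, and $\sum_i|X_i|\geq w$. The edges meeting $X_i$ have distinct images under $\phi_i$, and none of these images is used by $\phi_1,\dots,\phi_{i-1}$. So the tuple uses at least $\sum_ie_F(X_i)\geq bw/a$ distinct edges. By (BC1), they all lie in $G$ with probability at most $q^{-bw}$. There are $O(q^{bw})$ tuples for each of the boundedly many values of $w$. Hence $\mathbb EZ^s=O(1)$, and
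\[
\mathbb P(Z\geq q/2)=O(q^{-s}).
\]
There are $O(q^{s-1})$ choices of $F$ and $\psi$. With probability $1-o(1)$, we therefore have $Z<q/2$ for all of them. Fix such a $G$ with at least $q^{2b-a}/2$ edges.

Given $F$ and $\psi$, assign a side of $G$ to each non-root so that all edges of $F$ cross between the sides. The homomorphisms that extend $\psi$ and respect this assignment form a set $W(\mathbb F_q)$, where $W$ is defined by $a$ equations for each edge of $F$. The condition that two given edges have the same image defines a possibly empty affine subspace. Let $D$ be the union of these subspaces over all pairs of distinct edges. Both $W$ and $D$ are defined by boundedly many equations of bounded degree, and $|W(\mathbb F_q)\setminus D(\mathbb F_q)|\leq Z<q/2$. By (BC2), this difference has bounded size. Summing over the assignments of sides gives $Z=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:powers}]
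Write $\rho=b/a$, apply Lemma \ref{lem:algebraic} to $\{F\}$, and let $t\geq K$. An edge-injective homomorphism $F^t\to G$ would restrict to $t$ edge-injective homomorphisms $F\to G$ that agree on the roots. These are distinct, because the $t$ copies of an edge meeting a non-root have distinct images. So $G$ is strongly $F^t$-free. By Bertrand's postulate, $\ex^*(n,F^t)=\Omega(n^{2-1/\rho})$ for all $n$. In particular, the connected bipartite graph $F^t$ contains a cycle. Theorem \ref{th:general} with $\eta=2-1/\rho$ now gives $f(r,F^t)=O(r^{1/(2\rho-1)})$. If $\ex(n,F^t)=O(n^{2-1/\rho})$, this matches the trivial bound, and Proposition \ref{prop:equiv} applies.

It is shown in \cite[Sections 2.3 and 2.4]{Rational} that for every rational $\rho\geq1$ there is a connected, balanced, rooted bipartite graph $F$ of density $\rho$ such that $\ex(n,F^t)=O(n^{2-1/\rho})$ for every fixed $t$. Taking $\rho=(1+\sigma)/(2\sigma)$ proves the last assertion.
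\end{proof}

For the dependence on $t$ in Theorem \ref{th:theta} we use blow-ups, as Bukh and Tait \cite{BT} did for Tur\'an numbers.

\bigskip

\begin{proof}[Proof of Theorem \ref{th:theta}]
For $2\leq j\leq\ell$, let $P_j$ be the path of length $j$ rooted at its ends. Every nonempty set $X$ of its internal vertices satisfies $e_{P_j}(X)\geq|X|+1\geq\frac\ell{\ell-1}|X|$. In particular, $P_\ell$ is balanced with density $\ell/(\ell-1)$. Faudree and Simonovits \cite{FS} proved that $\ex(n,\theta_{t,\ell})=O(n^{1+1/\ell})$, so the first statement follows from Theorem \ref{th:powers}.

Let $\ell$ be odd. Bukh and Tait \cite{BT} proved that $\ex(n,\theta_{t,\ell})=O_\ell(t^{1-1/\ell}n^{1+1/\ell})$. Together with (\ref{trivial}), this gives the lower bound.

For the upper bound, apply Lemma \ref{lem:algebraic} to $\{P_2,\dots,P_\ell\}$ with $a=\ell-1$ and $b=\ell$. Let $\mathcal P$ be the family consisting of all odd cycles and all unions of $K$ distinct paths that have the same ends and the same length $j\leq\ell$. An edge-injective homomorphism sends distinct paths to distinct edge sets, so the graphs from the lemma are strongly $\mathcal P$-free. By Theorem \ref{th:general}, $f(r,\mathcal P)=O_\ell(r^{\frac{\ell-1}{\ell+1}})$.

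Let $r\geq t>\ell K$. Put $s=\lfloor(t-1)/(\ell K)\rfloor$ and $r'=\lceil r/s\rceil=O_\ell(r/t)$. Take a $\mathcal P$-free $(2r',k)$-graph $S$ with $k=f(2r',\mathcal P)$. Merging its parts in pairs gives a complete partition $V_1,\dots,V_{r'}$ in which each part also contains an edge. The sets $V_i\times\{h\}$ with $1\leq h\leq s$ then form a complete partition of $S[s]$ into $r's\geq r$ parts of size at most $2k$. It remains to check that $S[s]$ is $\theta_{t,\ell}$-free.

Suppose that two vertices of $S[s]$ are joined by a path of length $\ell$, and let $u,v$ be their projections to $S$. Since $S$ is bipartite and $\ell$ is odd, $u\neq v$. There are fewer than $\ell K$ paths of length at most $\ell$ from $u$ to $v$ in $S$. Let $T$ consist of $u$ and the second vertices of these paths, so that $|T|\leq\ell K$. Any path of length $\ell$ between our two vertices of $S[s]$ projects to a walk that contains one of these paths. It therefore has an edge whose ends both project into $T$, and at least one of these ends is an internal vertex. So there are at most $s|T|<t$ internally disjoint paths of length $\ell$ between the two vertices.
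\end{proof}

\subsection{Families that require a logarithm}

Complete partitions of random graphs are known to fall short of the edge-counting bound by a logarithmic factor \cite{HKRS,McDiarmid}. We need a version of this fact that survives splitting and disjoint unions, including unions of many copies of the same random graph.

We use the following inequality of Gavinsky, Lovett, Saks, and Srinivasan \cite{GLSS}. Suppose that $M$ indicator variables are functions of independent random variables, each of which influences at most $D$ of the indicators. Then the average of the indicators falls at least $\varepsilon$ below its expectation with probability at most
\begin{equation}\label{readk}
\exp(-2\varepsilon^2M/D).
\end{equation}

Fix $1<\eta<2$ and put $p_n=n^{\eta-2}$. Choose $n_0$ with $p_{n_0}\leq1/2$, and choose $\gamma>0$ so small that
\begin{equation}\label{gamma}
\frac2\eta+\gamma<2-2\gamma-\frac{12\gamma}{\eta-1}.
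\end{equation}

\begin{lemma}\label{lem:random}
There are a constant $C\geq1$ and graphs $G_n$ on $n$ vertices, for $n\geq n_0$, with the following properties.
\begin{itemize}
\item[(i)] Any $v$ vertices of $G_n$ span at most $Cv^\eta$ edges, and at most $Cv$ edges if $v\leq n^{1-\eta/2}$.
\item[(ii)] For all large $n$, $e(G_n)\geq n^\eta/4$.
\item[(iii)] Let $r$ be large. Let $S$ be a disjoint union of graphs $S_1,\dots,S_h$, where $S_l$ is a split of $G_{n_l}$, and suppose that $v(S)\leq r^{2/\eta+\gamma}$. If $S$ has a partition into $r$ possibly empty parts in which all but at most $r^{2-2\gamma}$ pairs of parts are joined by an edge, then
\[
\sum_{l=1}^hp_{n_l}\,v(S_l)^2\geq\frac\gamma4\,r^2\log r.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let the $G_n$ be independent binomial random graphs $G(n,p_n)$. By the Chernoff bound, a given $v$-set spans at least $u$ edges with probability at most $(2v^2p_n/u)^u$. Let $C\geq8/(2-\eta)$ be large. For given $n$ and $v$, the first assertion of (i) fails with probability at most
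\[
\left(\frac{en}v\right)^v\left(\frac2C\left(\frac vn\right)^{2-\eta}\right)^{Cv}\leq C^{-v}\frac{v^2}{n^2}.
\]
For $v\leq n^{1-\eta/2}$, the second fails with probability at most
\[
n^v\left(\frac2C\,n^{-(2-\eta)/2}\right)^{Cv}\leq C^{-v}n^{-2}.
\]
Summing over $n$ and $v$, we see that (i) holds with probability at least $1/2$ if $C$ is large enough. Property (ii) holds almost surely, by the Chernoff bound and the Borel--Cantelli lemma.

For (iii), put
\[
N=r^{2/\eta+\gamma}\quad\mbox{and}\quad Q=\lceil r^{4\gamma/(\eta-1)}\rceil.
\]
An \emph{$r$-pattern} consists of the following data:
\begin{itemize}
\item a set $U$ with $|U|\leq N$, partitioned into possibly empty parts $V_1,\dots,V_r$;
\item a second partition of $U$ into at most $Q$ nonempty sets $U_l$;
\item for each $l$, an integer $n_l$ with $n_0\leq n_l\leq N^{2/(2-\eta)}$, and a map $\phi_l:U_l\to V(G_{n_l})$ whose fibers have size at most $Q$.
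\end{itemize}
We also require that $\sum_lp_{n_l}|U_l|^2\leq\frac\gamma4r^2\log r$. This definition does not depend on the edges of the random graphs. Up to relabeling $U$, there are $\exp(O(N\log r))$ patterns. A pattern \emph{misses} the pair $i<j$ if there is no $l$ for which an edge of $G_{n_l}$ joins a vertex of $\phi_l(U_l\cap V_i)$ to a vertex of $\phi_l(U_l\cap V_j)$.

Fix a pattern and let $w_{ij}=\sum_lp_{n_l}|U_l\cap V_i||U_l\cap V_j|$. Since $1-p\geq e^{-2p}$ for $0\leq p\leq1/2$, the pair $i<j$ is missed with probability at least $e^{-2w_{ij}}$. Repetitions among the relevant potential edges only increase this probability. We have
\[
\sum_{i<j}2w_{ij}\leq\sum_lp_{n_l}|U_l|^2\leq\gamma\binom r2\log r.
\]
By convexity, the expected proportion of missed pairs is at least $r^{-\gamma}$. Each potential edge of each $G_n$ influences at most $Q^2$ pairs for each $l$, and so at most $Q^3$ pairs in all. By (\ref{readk}), the probability that the proportion of missed pairs is at most $r^{-\gamma}/2$ is $\exp(-\Omega(r^{2-2\gamma}/Q^3))$. By (\ref{gamma}), $r^{2-2\gamma}/Q^3$ exceeds $N$ by a positive power of $r$. A union bound and the Borel--Cantelli lemma show that, almost surely, for all large $r$,
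\begin{equation}\label{missed}
\mbox{every $r$-pattern misses at least $r^{2-\gamma}/8$ pairs.}
\end{equation}

Fix graphs satisfying (i), (ii), and (\ref{missed}), and suppose that $S$ violates (iii). Let $\phi_l:S_l\to G_{n_l}$ be edge-injective homomorphisms. The bounds in (i) apply to $S_l$, because its image has the same number of edges and no more vertices. We turn $S$ into a pattern in three steps.

First, delete each $S_l$ with $n_l>N^{2/(2-\eta)}$. By the second bound in (i), this removes at most $CN$ edges.

Second, delete each $S_l$ with $v(S_l)\leq N/Q$. This removes at most $CN(N/Q)^{\eta-1}$ edges and leaves at most $Q$ of the graphs $S_l$.

Third, for each remaining $l$, let $B_l$ be the set of vertices with more than $Q$ preimages under $\phi_l$, and delete $\phi_l^{-1}(B_l)$. Write $v=v(S_l)$, so that $|B_l|\leq v/Q$. If $B_l$ is nonempty, then $v>Q$, and the image of $\phi_l$ can be covered by $Q$ sets of size at most $2v/Q$. The union of $B_l$ with any one of these sets spans at most $C(3v/Q)^\eta$ edges. By edge-injectivity, we remove at most $9Cv^\eta Q^{1-\eta}$ edges from $S_l$.

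In total we have removed $O(N+N^\eta Q^{1-\eta})=O(r^{2-2\gamma})$ edges. The remaining vertices, with their two partitions and the maps $\phi_l$, form an $r$-pattern that misses only $O(r^{2-2\gamma})$ pairs. For large $r$ this contradicts (\ref{missed}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Take the graphs $G_n$ from Lemma \ref{lem:random}. By (i), a sufficiently large $K_{s,s}$ is not a split of any $G_n$. So both families defined below have a bipartite member.

(a) Let $\HH_1$ consist of all connected graphs that contain a cycle and are not isomorphic to a subgraph of any $G_n$. A graph is $\HH_1$-free exactly when each of its components is a tree or embeds in some $G_n$. By (i) and (ii), $\ex(n,\HH_1)=\Theta(n^\eta)$.

Let $S$ be an $\HH_1$-free $(r,k)$-graph with $r$ large. We may assume that $rk\leq r^{2/\eta+\gamma}$, as otherwise $k$ exceeds the claimed bound. Deleting the tree components removes at most $rk\leq r^{2-2\gamma}$ edges. Each remaining component $S_l$ embeds in some $G_{n_l}$. Then $n_l\geq v(S_l)$, so $p_{n_l}v(S_l)^2\leq v(S_l)^\eta$. By (iii),
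\[
(rk)^\eta\geq\sum_lv(S_l)^\eta\geq\frac\gamma4\,r^2\log r,
\]
which proves (a).

(b) Choose $I=\{m_1,m_2,\dots\}$ with $m_1\geq n_0$ and $m_{i+1}\geq2^{m_i}$. Let $\HH_2$ consist of all connected graphs that contain a cycle and are not a split of any $G_m$ with $m\in I$. A graph is $\HH_2$-free exactly when each of its components is a tree or a split of such a $G_m$. This property passes to splits. Hence $\ex^*(n,\HH_2)=\ex(n,\HH_2)$, and $\HH_2$ is stable.

Let $n\in I$ be large and put $r=\lfloor n^{\eta/2}/2\rfloor$. The graph $G_n$ is $\HH_2$-free and has at least $r^2$ edges, so
\[
\tau(r,\HH_2)\leq\lceil n/r\rceil=O(p_n^{-1/2})=O(r^{2/\eta-1}).
\]
Let $S$ be an $\HH_2$-free $(r,k)$-graph. As before, we may assume that $rk\leq r^{2/\eta+\gamma}$. Delete the tree components, and the components that are splits of some $G_m$ with $m\in I$ and $m<n$. The latter have maximum degree at most $\log_2n$, so by (\ref{gamma}) we remove at most $rk\log_2n\leq r^{2-2\gamma}$ edges. Each remaining component is a split of some $G_m$ with $m\geq n$, and then $p_m\leq p_n$. By (iii),
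\[
p_n(rk)^2\geq\frac\gamma4\,r^2\log r.
\]
Therefore $k=\Omega(p_n^{-1/2}\sqrt{\log r})=\Omega(\tau(r,\HH_2)\sqrt{\log r})$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Two questions separate Theorem \ref{th:main} from Conjecture \ref{conj} for connected graphs. The first is which bipartite graphs are stable. The shortest even cycle that we cannot handle is $C_{12}$, which is a split of two hexagons sharing a vertex. Theorem \ref{th:sharp}(a) shows that a proof for all $H$ must use more than regular growth of the Tur\'an number and the closure of $H$-free graphs under subgraphs and disjoint unions.

The second question is whether (\ref{growth}) holds for graphs such as $K_{4,4}$, $Q_3$, and $C_8$. This is much weaker than determining the order of their Tur\'an numbers, and it would complete the proof of the conjecture for them.

Our method loses a large constant factor, so asymptotic formulas such as $f(r,C_4)=(1+o(1))r^{1/3}$ from \cite{TT} are beyond it. We have also not determined the dependence of $f(r,\theta_{t,\ell})$ on $t$ for even $\ell$, where the blow-up argument fails.

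\end{document}
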